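# The second term in the ultraviolet asymptotics of the Pauli–Fierz self-energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bach and Hach studied the leading ultraviolet behaviour, of order $\Lambda^{12/7}$, of the product-state (Lieb–Loss) energy of the spinless Pauli–Fierz model. Futakuchi recently proved that the true ground state energy has the same leading term. We determine the next term for both energies. It is of order $\Lambda^{11/7}$, its coefficient is explicit and positive, and it is the same for both. We also prove a uniform error bound for the leading term and a two-term expansion for $N$ bosons.

## 1. Introduction and results

We use the normalization of [BH]:
$$H=\tfrac12\big(-i\nabla-\sqrt\alpha A(x)\big)^2+d\Gamma(|k|),$$
$$A(x)=\sum_{r=1,2}\int_{|k|\le\Lambda}\frac{\epsilon_r(k)}{(2\pi)^{3/2}|k|^{1/2}}\big(e^{-ikx}a_r^*(k)+e^{ikx}a_r(k)\big)\,dk .$$
Let $E_0=\inf\sigma(H)$. Let $E_{\rm LL}\ge E_0$ be the infimum of the energy over normalized product states. Put
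$$\ell=\Big(\frac{\Lambda}{2\alpha}\Big)^{1/7},\qquad e_0=\frac{2\ell^2}{\Lambda^2}E_0,\qquad e_{\rm LL}=\frac{2\ell^2}{\Lambda^2}E_{\rm LL},\qquad \nu=\frac1{3\pi^2}.$$

### The two constants

Let
$$\mathcal F(\phi)=\|\nabla\phi\|_2^2+\nu\|\phi\|_1,\qquad \gamma_0=\inf_{\|\phi\|_2=1}\mathcal F(\phi).$$
Optimizing over dilations turns this problem into the sharp Nash inequality. Carlen and Loss [CL] (see also [BDS]) found its optimizers and proved that they are unique up to translations, dilations and scalar multiples. Hence $\mathcal F$ has a unique nonnegative normalized minimizer up to translation:
$$\phi_*(x)=\frac{\nu}{2\mu^2}\Big(1-\frac{j_0(\mu|x|)}{j_0(z_1)}\Big)1_{\{\mu|x|\le z_1\}},\qquad \mu^7=\frac{5\pi}{6}\nu^2z_1^3 .$$
Here $j_0(z)=\sin z/z$, and $z_1=4.4934\ldots$ is the first positive root of $\tan z=z$. One finds $\gamma_0=\frac75\mu^2\approx0.964$. Since $\phi_*$ vanishes quadratically at the boundary of its support, $\sqrt{\phi_*}$ is Lipschitz, $\phi_*\in H^2$ and $\phi_*^2\in H^4$.

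For $p,q\ge0$ let $J(p,q)=p\log\frac{2p}{p+q}+q\log\frac{2q}{p+q}$, with $0\log0=0$ and $J(0,0)=0$. Define
$$\mathcal W(f)=\frac1{4\pi^4}\iint_{\mathbb R^3\times\mathbb R^3}\frac{J(f(x),f(y))}{|x-y|^4}\,dx\,dy,\qquad \gamma_1=\mathcal W(\phi_*).$$
We have $0<J(p,q)\le2(\sqrt p-\sqrt q)^2$ for $p\ne q$, so $0<\gamma_1<\infty$.

### Previous results

* Lieb and Loss [LL] proved $c\,\alpha^{1/2}\Lambda^{3/2}\le E_0\le E_{\rm LL}\le C\alpha^{2/7}\Lambda^{12/7}$ for large $\Lambda$.
* Bach and Hach [BH] reduced the leading term of $E_{\rm LL}$ to a functional of the form $\mathcal F$. Their relative errors are $\ell^{-4/15}$ from above and $\ell^{-4/7}$ from below.
* The best previous result is due to Futakuchi [F], whose charge is $e^2=2\alpha$ in our notation. He proved $e_{\rm LL}\le\gamma_0+C\ell^{-1/2}$. He also proved that $e_0,e_{\rm LL}\to\gamma_0$ when $\ell\to\infty$, $\alpha\ell^2\to\infty$ and $\log(2+\alpha)=o(\ell^{1/3})$, and remarked that his lower bound yields unoptimized power rates.

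As pointed out in [F], the leading constant in [BH] needs a correction, and the condition $\alpha\ell^2\to\infty$ cannot simply be dropped. Indeed the photon vacuum gives $e_{\rm LL}\le\alpha\ell^2/(2\pi^2)$. Our leading constant agrees with that of [F].

### New results

**Theorem 1.**

(a) *There are universal constants $C,\ell_0$ such that, for all $\alpha,\Lambda>0$ with $\ell\ge\ell_0$,*
$$\gamma_0-\frac{C}{\alpha\ell^2}\le e_0\le e_{\rm LL}\le\gamma_0+\frac C\ell .$$

(b) *For every $\varepsilon>0$ there is $\ell_\varepsilon$ such that, if $\ell\ge\ell_\varepsilon$ and $\alpha\ell\ge\ell_\varepsilon$, then*
$$\gamma_0+\frac{\gamma_1-\varepsilon}{\ell}\le e_0\le e_{\rm LL}\le\gamma_0+\frac{\gamma_1+\varepsilon}{\ell}.$$

*In particular, for fixed $\alpha>0$ and $\Lambda\to\infty$, both $E_0$ and $E_{\rm LL}$ equal*
$$\boxed{\ \frac{\gamma_0}{2}(2\alpha)^{2/7}\Lambda^{12/7}+\frac{\gamma_1}{2}(2\alpha)^{3/7}\Lambda^{11/7}+o(\Lambda^{11/7}).\ }$$

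To my knowledge, neither the order nor the coefficient of the second term was known for either energy. The theorem has three further consequences.

* The relative upper error $(\alpha/\Lambda)^{4/105}$ of [BH], improved to $(\alpha/\Lambda)^{1/14}$ in [F], becomes $(\alpha/\Lambda)^{1/7}$. This exponent is optimal.
* Product states give the true energy to second order: $E_{\rm LL}-E_0=o(\Lambda^{11/7})$.
* The logarithmic restriction in [F] is unnecessary.

We do not obtain a rate for the remainder $o(\Lambda^{11/7})$.

**Corollary 2.** *Let $E^{(N)}$ be the bosonic ground state energy of $\sum_{i=1}^N\frac12(-i\nabla_i-\sqrt\alpha A(x_i))^2+d\Gamma(|k|)$. For fixed $\alpha$ and $N\Lambda\to\infty$,*
$$E^{(N)}=\frac{\gamma_0}2(2\alpha)^{2/7}\Lambda^{12/7}N^{5/7}+\frac{\gamma_1+o(1)}2(2\alpha)^{3/7}\Lambda^{11/7}N^{4/7}.$$

### Method

The constant $\gamma_1$ is a Szegő–Widom surface term produced by the sphere $|k|=\Lambda$ (Section 2). The main task is a lower bound on $E_0$ with relative error $o(1/\ell)$.

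As in [F], we bound the electron energy for each field configuration and use a Hardy inequality in field space. The required precision comes from three ingredients.

1. A comparison with massive photons makes the field uniformly small outside a negligible event (Sections 3 and 4).
2. A magnetic inequality has an error that is quadratic in this small field and can be absorbed (Section 5).
3. The Hardy inequality is built from nonlocal operators that detect the surface term (Section 6).

We write $\|\cdot\|$ for Hilbert space and operator norms, and $B_L$ for the ball of radius $L$ about the origin.

## 2. The surface term

In this section $P$ is the Fourier multiplier on $L^2(\mathbb R^3;\mathbb C^3)$ with symbol
$$P(k)=1_{\{|k|\le\ell\}}\Pi(k),\qquad \Pi(k)=1-kk^T/|k|^2 .$$
Put $P^\perp=1-P$, and let $T_f=PfP$ act on $\operatorname{Ran}P$. If $f$ is bounded with compact support, then $fP$ is trace class, because it factors through an operator with Schwartz kernel. Moreover $\operatorname{Tr}T_f=\nu\ell^3\int f$.

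We use the elementary bounds
$$|\{k:|k|\le\ell<|k+p|\}|\le\pi\ell^2|p|,\qquad \|\Pi(k+p)-\Pi(k)\|\le C\min(1,|p|/|k|).\tag{2.1}$$
They imply
$$\|P^\perp fP\|_{\rm HS}\le C\ell\|f\|_{H^1}.\tag{2.2}$$

The next result is a formula of Szegő–Widom type; see [W, S] for the scalar theory. Our symbol has limited smoothness and $P$ contains the transverse projection, so we give a proof. It follows Kac's method [K].

**Proposition 3.** *Fix $\tau\ge0$ and put $f=\phi_*+\tau$. Then $\Delta_f:=T_{f^2}^{1/2}-T_f\ge0$, and*
$$\lim_{\ell\to\infty}\ell^{-2}\operatorname{Tr}\Delta_f=\mathcal W(f).$$

*Proof.* Let $\rho=f^2-\tau^2$. This is a nonnegative $H^2$ function with compact support. Write $\rho(x)=\int\tilde\rho(p)e^{ipx}dp$.

**Step 1: powers.** For $n\ge2$ put $\xi_j=p_1+\dots+p_j$, with $p_n$ determined by $\xi_n=0$. Then
$$\operatorname{Tr}(T_{\rho^n}-T_\rho^n)=\int\prod_{j=1}^n\tilde\rho(p_j)\,I_\ell\;dp_1\cdots dp_{n-1},$$
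$$I_\ell=\int\operatorname{tr}\big[P(k)-P(k+\xi_n)\cdots P(k+\xi_1)\big]\,dk .$$
Orthogonal projections of equal rank satisfy $\operatorname{tr}\Pi(\Pi'-\Pi)=-\frac12\operatorname{tr}(\Pi'-\Pi)^2$. Therefore
$$\operatorname{tr}\prod_j\Pi(k+\xi_j)=2+O\big(\min(1,\max_j|\xi_j|^2/|k|^2)\big).$$
Together with (2.1), this gives
$$|I_\ell|\le C_n\ell^2\sum_j|p_j|,\qquad \ell^{-2}I_\ell\to2\int_{S^2}\max_j(\omega\cdot\xi_j)\,d\omega .$$
Dominated convergence applies, since $\tilde\rho\in L^1$ and $(1+|p|)\tilde\rho\in L^2$.

Kac's identity [K] states that, for real $x_1,\dots,x_n$, the two expressions
$$\max(0,x_1,\dots,x_1+\dots+x_n)\qquad\text{and}\qquad\sum_{j=1}^n j^{-1}(x_1+\dots+x_j)_+$$
have the same average over permutations. We also have $\int_{S^2}(\omega\cdot\xi)_+d\omega=\pi|\xi|$ and
$$\langle u,|\nabla|u\rangle=\frac1{2\pi^2}\iint\frac{|u(x)-u(y)|^2}{|x-y|^4}\,dx\,dy .$$
Hence
$$\ell^{-2}\operatorname{Tr}(T_{\rho^n}-T_\rho^n)\to\frac1{8\pi^4}\sum_{j=1}^{n-1}\frac1j\iint\frac{(\rho^j(x)-\rho^j(y))(\rho^{n-j}(x)-\rho^{n-j}(y))}{|x-y|^4}\,dx\,dy.\tag{2.3}$$

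**Step 2: resolvents.** For $z\notin[-\|\rho\|_\infty,0]$ put $Q(z)=T_{1/(\rho+z)}-(T_\rho+z)^{-1}$. With $Y=P^\perp\rho P$, the resolvent identity gives
$$Q(z)=-P(\rho+z)^{-1}Y(T_\rho+z)^{-1}=(T_\rho+z)^{-1}Y^*(\rho+z)^{-1}Y(T_\rho+z)^{-1}.\tag{2.4}$$
Thus $Q(z)\ge0$ for $z>0$. By (2.2),
$$\ell^{-2}|\operatorname{Tr}Q(z)|\le C\operatorname{dist}(z,[-\|\rho\|_\infty,0])^{-3}.\tag{2.5}$$
By (2.3), the Laurent coefficients at infinity of the analytic functions $\ell^{-2}\operatorname{Tr}Q(z)$ converge. Summing the limiting series and applying Montel's theorem, we obtain for all $z>0$
$$\ell^{-2}\operatorname{Tr}Q(z)\to\frac1{8\pi^4}\iint\log\frac{z+\rho(y)}{z+\rho(x)}\Big(\frac1{z+\rho(x)}-\frac1{z+\rho(y)}\Big)\frac{dx\,dy}{|x-y|^4}.\tag{2.6}$$

The formula $\sqrt t=\frac2\pi\int_0^\infty\frac{t}{t+r^2}dr$ gives
$$\Delta_f=\frac2\pi\int_0^\infty r^2Q(\tau^2+r^2)\,dr\ge0 .$$
From $\int_0^\infty\frac{\log(q^2+r^2)}{p^2+r^2}dr=\frac\pi p\log(p+q)$ we get
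$$\frac2\pi\int_0^\infty r^2\log\frac{r^2+q^2}{r^2+p^2}\Big(\frac1{r^2+p^2}-\frac1{r^2+q^2}\Big)dr=2J(p,q).$$
It remains to justify taking the limit (2.6) under the $r$-integral. The bound (2.5) supplies a majorant, except when $\tau=0$ and $r\le1$.

**Step 3: a majorant for $\tau=0$.** Put $q=\phi_*^2+r^2$, and let $A_q=\Pi q\Pi$ act on $\operatorname{Ran}\Pi$. Split $Q(r^2)=Q_1+Q_2$, where
$$Q_1=P(q^{-1}-A_q^{-1})P,\qquad Q_2=PA_q^{-1}P-T_q^{-1}.$$
Both are nonnegative, by the argument for (2.4).

For $h\in\operatorname{Ran}P$,
$$\langle h,Q_1h\rangle=\min_{y\in\operatorname{Ran}\Pi}\|q^{1/2}(y-q^{-1}h)\|^2 .$$
Suppose $\hat h$ vanishes near $0$. Put $h'=\operatorname{curl}(-\Delta)^{-1}h$ and choose $y=\operatorname{curl}(q^{-1}h')$. Then $y-q^{-1}h=\nabla q^{-1}\times h'$. For an orthonormal basis of such $h$ we have $\sum|h'(x)|^2=\ell/\pi^2$. Therefore
$$r^2\operatorname{Tr}Q_1\le\ell\int\frac{r^2\phi_*^2|\nabla\phi_*|^2}{(\phi_*^2+r^2)^3}\,dx .$$
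The $r$-integral of the right side is $C\ell\|\nabla\sqrt{\phi_*}\|^2<\infty$.

Next let $\chi=1_{\{|k|\le\ell\}}$ and $Y_0=(1-\chi)\rho\chi$. As in (2.4), $Q_2=-PA_q^{-1}\Pi Y_0T_q^{-1}$. Also $0\le r^2Q_2\le1$. Writing $s_j$ for singular values, we get
$$r^2\operatorname{Tr}Q_2\le\sum_j\min\big(1,r^{-2}s_j(Y_0)\big)\le r^{-2/3}\sum_js_j(Y_0)^{1/3}.$$

Choose a cube $\mathcal C$ and $\zeta\in C_c^\infty(\mathcal C)$ with $\zeta=1$ on $\operatorname{supp}\rho$. On each vector component, Fourier series give
$$Y_0=|\mathcal C|^{-1}\sum_n\big|(1-\chi)\rho e^{inx}\big\rangle\big\langle\chi\zeta e^{inx}\big|,$$
where $n$ runs over the dual lattice. For $|n|\le\ell$ the $n$-th term has norm at most $C(1+\ell-|n|)^{-4}$, because $\rho\in H^4$. For $|n|>\ell$ its norm is at most $C(1+|n|-\ell)^{-12}$, because $\zeta$ is smooth.

The map $Y\mapsto\sum_j s_j(Y)^{1/3}$ is subadditive (the Rotfel'd–McCarthy inequality). Hence $r^2\operatorname{Tr}Q_2\le C\ell^2r^{-2/3}$, which completes the majorant. ∎

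For the lower bound we need a linear functional that nearly attains $\gamma_1$ at $\phi_*$.

**Lemma 4.** *For each $\varepsilon>0$ there is $\Gamma\ge1$ with the following property. For all large $\ell$ there is a real contraction $K=PK$ on $L^2$ such that $R=K-P$ satisfies*
$$\|R\|_{\rm HS}\le\Gamma\ell,\qquad|\operatorname{Tr}(R\varphi P)|\le\Gamma\ell^2\|\varphi\|_1,\qquad\operatorname{Tr}(R\phi_*P)\ge(\gamma_1-\varepsilon)\ell^2$$
*for all bounded, compactly supported $\varphi$.*

*Proof.* By Fatou's lemma we can fix $\tau>0$ such that $f=\phi_*+\tau$ has $\mathcal W(f)>\gamma_1-\varepsilon/2$. Put $K_0=T_{f^2}^{-1/2}Pf$. Then $K_0K_0^*=P$, and
$$R_0:=K_0-P=T_{f^2}^{-1/2}\big(P\phi_*P^\perp-\Delta_fP\big).$$
The operators $T_{f^2}^{-1/2}$ and $\Delta_f$ are bounded uniformly in $\ell$. So (2.2) and Proposition 3 give
$$\|R_0\|_{\rm HS}\le C_\tau\ell,\qquad|\operatorname{Tr}(R_0\varphi P)|\le C_\tau\ell^2(\|\varphi\|_\infty+\|\varphi\|_{H^1}).\tag{2.7}$$
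Moreover
$$R_0\phi_*P=R_0fP-\tau R_0P=\Delta_f+\tau T_{f^2}^{-1/2}\Delta_f .$$
Its trace is at least $\operatorname{Tr}\Delta_f\ge(\gamma_1-\varepsilon/2)\ell^2$ for large $\ell$.

Let $\zeta\in C_c^\infty$ be an even probability density, and let $U_y$ be translation by $y$. Put $K=\int\zeta(y)U_yK_0U_y^*\,dy$. Then $\operatorname{Tr}(R\varphi P)=\operatorname{Tr}(R_0(\zeta*\varphi)P)$. Fix $\zeta$ so that $\zeta*\phi_*-\phi_*$ has norm at most $\varepsilon/(2C_\tau)$ in $L^\infty\cap H^1$. All three claims now follow from (2.7) and Young's inequality. ∎

## 3. The upper bound and a comparison with massive photons

From now on we measure lengths in units of $1/\Lambda$, so that **$P$ has symbol $1_{\{|k|\le1\}}\Pi(k)$**. Let $\mathfrak h=PL^2(\mathbb R^3;\mathbb R^3)$.

Given a dispersion relation $\omega(k)$, let $a$ be the centred Gaussian field indexed by $\mathfrak h$ with covariance $\alpha\omega^{-1}$. It is band-limited, so it has a smooth divergence-free version $a(x)$. Let $D$ be the gradient in field space, defined by $Da(h)=h$. In the Schrödinger representation, the operator $\mathsf H_\omega=(-i\nabla-a(x))^2+2\Lambda^{-1}d\Gamma(\omega)$ has the form
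$$\mathsf H_\omega[\Psi]=\mathbb E\int\Big(|(\nabla-ia)\Psi|^2+\ell^{-7}\|D\Psi\|^2\Big)dx .\tag{3.1}$$

After the uncoupled modes are dropped, a dilation maps $2\Lambda^{-2}H$ to $\mathsf H_{|k|}$ and preserves product states. In particular $e_0=\ell^2\inf\sigma(\mathsf H_{|k|})$.

### Proof of the upper bounds in Theorem 1

As in [LL], we use a squeezed product state. Let $\phi=\ell^{-3/2}\phi_*(\cdot/\ell)$. For $r>0$ put
$$P'=P\,1_{\{|k|\ge r\}},\qquad\Omega=\ell^{7/2}(P'\phi^2P')^{1/2}.$$
Consider the normalized state proportional to $\phi\otimes e^{-\langle a,\Omega a\rangle/2}$. In this state $P'a$ is Gaussian with covariance $\Sigma=(|k|/\alpha+2\Omega)^{-1}$, and the other modes are in the vacuum. Since $\Omega\Sigma\Omega\le\Omega/2$, the energy (3.1) equals
$$\|\nabla\phi\|^2+2\ell^{-7}\operatorname{Tr}\Omega\Sigma\Omega+O(\alpha r^2)\le\|\nabla\phi\|^2+\ell^{-7/2}\operatorname{Tr}(P\phi^2P)^{1/2}+O(\alpha r^2).$$
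Let $r\to0$ and dilate by $\ell$. In the notation of Section 2,
$$e_{\rm LL}\le\gamma_0+\ell^{-3}\operatorname{Tr}\Delta_{\phi_*}.$$
Proposition 3 now gives both upper bounds, uniformly in $\alpha$. ∎

### Comparison with massive photons

Let $0<s\le\alpha$, and take the constant dispersion $m=\alpha/s\ge1$. The covariance of $a$ is then $sP$. Let $\mathsf H_{\omega,L}$ be the Dirichlet realization of $\mathsf H_\omega$ on $B_L$.

For a function $X$ of the field write $\langle X\rangle=\mathbb E\int X|\Psi|^2dx$. We call a normalized $\Psi$ in the form domain of $\mathsf H_{m,L}$ *dominated* if
$$\langle e^{a(h)}\rangle\le e^{s\|h\|^2/2}\qquad\text{for all }h\in\mathfrak h.\tag{3.2}$$
Gaussian domination of this kind is a known consequence of functional integration; compare [H2, §6].

**Lemma 5.** $\displaystyle\inf\sigma(\mathsf H_{|k|})\ge\inf_{\Psi\ \mathrm{dominated}}\mathsf H_m[\Psi]-CL^{-2}$.

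*Proof.* IMS localization and translation invariance give $\inf\sigma(\mathsf H_{|k|})\ge\inf\sigma(\mathsf H_{|k|,L})-CL^{-2}$.

We use the Feynman–Kac–Itô formula [H1]. For general dispersion relations and Dirichlet conditions it is [M, Theorem 1.1]. Let $0\le f\in L^2(B_L)$ be nonzero, and let $F_0,F_1,F_2$ be bounded real functions of the field. Together with the Markov property, the formula gives
$$\big\langle f\otimes F_0,\,e^{-t\mathsf H_{\omega,L}/2}F_1e^{-t\mathsf H_{\omega,L}/2}f\otimes F_2\big\rangle=\int dW(q)\,f(q_0)f(q_{2t})\,\mathbb E\big[F_0(a_0)F_1(a_t)F_2(a_{2t})e^{-iX_q}\big].$$
Here:

* $dW$ is Wiener measure on paths $q:[0,2t]\to B_L$, integrated over the starting point;
* $(a_r)$ is the stationary Gaussian process with covariance $\alpha\omega^{-1}e^{-|r-r'|\omega/\Lambda}P$;
* $X_q=\int_0^{2t}a_r(q_r)\cdot dq_r$.

By truncation, the formula extends to $F_i=e^{a(h_i)}$. For fixed $q$, the variable $X_q$ is jointly Gaussian with the field, and
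$$\operatorname{Var}X_q=\frac{\ell^{-7}}{(2\pi)^4}\iint\frac{\big|P(k)\int_0^{2t}e^{i(k_0r+k\cdot q_r)}dq_r\big|^2}{k_0^2+\omega(k)^2/\Lambda^2}\,dk_0\,dk .\tag{3.3}$$
For real, centred, jointly Gaussian $X,Y$ we have
$$|\mathbb Ee^{Y-iX}|=e^{\operatorname{Var}Y/2}\,\mathbb Ee^{-iX}.\tag{3.4}$$

Put $Z_\omega(f,t)=\|e^{-t\mathsf H_{\omega,L}/2}f\otimes1\|^2$ and $\lambda_\omega(f)=-\lim_{t\to\infty}t^{-1}\log Z_\omega(f,t)$. We make three observations.

1. By (3.4), $\|e^{-t\mathsf H_{\omega,L}/2}f\otimes e^{a(h)}\|^2\le C_hZ_\omega(f,t)$. The vectors $f\otimes e^{a(h)}$ are total, so $\inf\sigma(\mathsf H_{\omega,L})=\inf_f\lambda_\omega(f)$.
2. Since $|k|\le1\le m$, formula (3.3) gives $Z_{|k|}\le Z_m$. Hence $\lambda_{|k|}(f)\ge\lambda_m(f)$.
3. By (3.4) with $F_1=e^{a(h)}$, the states $Z_m(f,t)^{-1/2}e^{-t\mathsf H_{m,L}/2}f\otimes1$ are dominated. By the spectral theorem their energies tend to $\lambda_m(f)$.

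Together these prove the lemma. ∎

## 4. Parameters and the good event

Fix $\varepsilon>0$, and let $\Gamma$ be as in Lemma 4. Below, $C$ denotes universal constants. The phrase "for large $\ell$" refers to a threshold that depends only on $\varepsilon$. We assume $\ell^{-2}\le s\le\ell^{-9/10}$ and put
$$b=\ell^{2/5},\qquad\delta=b^{-2},\qquad L=b^4,\qquad\sigma=\frac1{s\ell^2}\in[\ell^{-11/10},1].\tag{4.1}$$

Dilate the operator of Lemma 4 to the present units and translate it by $j\in\mathbb Z^3\cap B_{4L}$. This gives contractions $K_j=P+R_j$ with range in $\mathfrak h$ such that
$$\|R_j\|_{\rm HS}\le\Gamma\ell,\qquad|\operatorname{Tr}(R_j\varphi P)|\le\frac\Gamma\ell\|\varphi\|_1,\qquad\operatorname{Tr}\big(R_j\,\phi_*(\tfrac{\cdot-j}{\ell})P\big)\ge(\gamma_1-\varepsilon)\ell^2.\tag{4.2}$$

Define the fields
$$w=(-\Delta+\delta^2)^{-1}\operatorname{curl}a,\qquad a'=\operatorname{curl}w=\mathsf m\,a,\qquad a''=a-a',$$
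where $\mathsf m$ is the multiplier $k^2/(k^2+\delta^2)$. Then
$$\operatorname{curl}a=\operatorname{curl}a'+\delta^2w.\tag{4.3}$$
For an orthonormal basis $(h_i)$ of $\mathfrak h$, put $R_j^*a=\sum_ia(h_i)R_j^*h_i\in L^2$.

Let $\mathcal G$ be the event on which
$$|w|,|a'|\le\ell^{-1/40}b^{-1}\quad\text{and}\quad|a''|^2\le sb^{-3}\quad\text{on }B_{3L},\qquad\max_j\|R_j^*a\|^2\le4s\Gamma^2\ell^2 .$$

**Lemma 6.** *In every dominated state, $\langle1_{\mathcal G^c}\rangle\le C_n\ell^{-n}$ for every $n$.*

*Proof.* By (3.2), $\langle|a(h)|^p\rangle\le C_p(s\|h\|^2)^{p/2}$. The Gaussian variances of $w(x)$, $a'(x)$ and their first derivatives are at most $Cs\le C\ell^{-1/10}b^{-2}$. Those of $a''(x)$ and its first derivatives are at most $Cs\delta^3=Csb^{-6}$. Thus each pointwise threshold exceeds the corresponding standard deviation by a factor of at least $c\,\ell^{1/40}$.

Apply the embedding $W^{1,p}\subset L^\infty$ on unit balls and Markov's inequality. The pointwise conditions then fail with probability at most $C_pL^3\ell^{-p/40}$, for every $p>3$.

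For the last condition use $e^{\|x\|^2/2}=\mathbb E_\xi e^{\langle\xi,x\rangle}$, with $\xi$ standard Gaussian, first in finite dimensions. Since $\|R_j\|\le2$, the bound (3.2) and Fatou's lemma give
$$\big\langle e^{\|R_j^*a\|^2/(16s)}\big\rangle\le\det(1-R_j^*R_j/8)^{-1/2}\le e^{\Gamma^2\ell^2/8}.$$
So this condition fails with probability at most $CL^3e^{-\ell^2/8}$. ∎

## 5. The electron energy in a small field

Let $\lambda(a)$ be the lowest Dirichlet eigenvalue of $(-i\nabla-a)^2$ on $B_L$. Fix a radial probability density $\eta_1\in C_c^\infty(B_1)$ and put $\eta=b^{-3}\eta_1(\cdot/b)$. Let $\kappa=2C_1b^2$, where $C_1$ is the universal constant in (5.6) below. Define
$$\Theta(z)=\frac z{\sqrt{1+\kappa|z|^2}},\qquad\hat a=\Theta(a'),\qquad v=\eta*|\hat a|^2+b^{-8}.$$

**Proposition 7.** *For large $\ell$ and $a\in\mathcal G$, there is $0\le\psi\in C_c^\infty(B_{2L})$ with*
$$\|\nabla\psi\|^2+\int v\psi^2\le\lambda(a)+b^{-8},\qquad1-Cb^2\lambda(a)\le\|\psi\|^2\le1 .$$

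*Proof.* Let $\Phi$ be a normalized eigenfunction for $\lambda(a)$, extended by zero, and let $u=|\Phi|$.

**Step 1: a magnetic inequality.** Define the real vector field $\xi$ by $u\xi=\operatorname{Im}\bar\Phi(\nabla-ia)\Phi$, with $\xi=0$ where $u=0$. Then $\lambda(a)=\|\nabla u\|^2+\|\xi\|^2$.

For $\Phi\in H^1$ we have $\operatorname{curl}\operatorname{Im}(\bar\Phi\nabla\Phi)=\operatorname{Im}(\nabla\bar\Phi\times\nabla\Phi)$ in the sense of distributions. Also $\nabla\Phi=0$ almost everywhere on $\{u=0\}$. Therefore
$$\operatorname{curl}(u\xi)=2\nabla u\times\xi-u^2\operatorname{curl}a .$$
Test this identity against $w$, put $r=2\nabla u\times w$, and use (4.3):
$$\langle\xi,ua'+r\rangle=-\int u^2w\cdot\operatorname{curl}a=-\delta^2\|uw\|^2-\langle ua',ua'+r\rangle .$$
Since $\|\xi\|^2\ge-2\langle\xi,ua'+r\rangle-\|ua'+r\|^2$, we obtain
$$\lambda(a)\ge\|\nabla u\|^2+\|ua'\|^2+2\delta^2\|uw\|^2-4\int|w|^2|\nabla u|^2.\tag{5.1}$$

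**Step 2: smoothing.** Put $\psi=\eta*u$ and $\mathcal D=\|\nabla u\|^2-\|\nabla\psi\|^2$. The Fourier multiplier $\hat\eta_1$ of convolution with $\eta_1$ satisfies
$$1-\hat\eta_1^2\ge c\min(1,p^2),\qquad|1-\hat\eta_1|+p^2\hat\eta_1^2\le C\min(1,p^2).$$
Plancherel's theorem gives the stated bounds on $\|\psi\|$. It also gives
$$b^2\|\Delta\psi\|^2+\|\nabla(u-\psi)\|^2+b^{-2}\|u-\psi\|^2\le C\mathcal D.\tag{5.2}$$

We need the following inequality of Lions–Villani type [LV]:
$$4\|\nabla\sqrt\psi\|_4^2=\big\||\nabla\psi|^2/\psi\big\|\le3\|\Delta\psi\|.\tag{5.3}$$
To prove it, integrate by parts: for $t>0$,
$$\int\frac{|\nabla\psi|^4}{(\psi+t)^2}=\int\frac{|\nabla\psi|^2\Delta\psi+2\nabla\psi\cdot(\nabla^2\psi)\nabla\psi}{\psi+t}.$$
Then apply Cauchy–Schwarz and let $t\to0$.

**Step 3: the last term of (5.1).** Put $t_0=\ell^{-1/40}b^{-1}$, so that $t_0/b=\ell^{-1/40}\delta$. We have $\|w\psi\|\le\|wu\|+t_0\|u-\psi\|$. By (5.2) and (5.3), for large $\ell$,
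$$\begin{aligned}4\int|w|^2|\nabla u|^2&\le8t_0^2\|\nabla(u-\psi)\|^2+24t_0\|w\psi\|\,\|\Delta\psi\|\\&\le Ct_0^2\mathcal D+C\ell^{-1/40}\delta\|uw\|\sqrt{\mathcal D}\\&\le\tfrac12\mathcal D+2\delta^2\|uw\|^2 .\end{aligned}$$
Hence
$$\lambda(a)\ge\|\nabla\psi\|^2+\|ua'\|^2+\tfrac12\mathcal D.\tag{5.4}$$

**Step 4: averaging the potential.** Define $\varrho\ge0$ by
$$\varrho(x)^2=\int\eta(y)\big|\sqrt{\psi(x+y)}-\sqrt{\psi(x)}\big|^4dy .$$
By (5.3), $\|\varrho\|\le b^2\|\nabla\sqrt\psi\|_4^2\le b^2\|\Delta\psi\|$. With $d=\sqrt{\psi(x+y)}-\sqrt{\psi(x)}$ we have $(\psi(x+y)-\psi(x))^2\le8\psi(x)d^2+2d^4$. Therefore
$$\eta*\psi^2\le\psi^2+2\psi|\eta*\psi-\psi|+8\psi\varrho+2\varrho^2\le(u+r_0)^2,\tag{5.5}$$
where $r_0=|u-\psi|+|\eta*\psi-\psi|+4\varrho$. Since $\eta*\psi-\psi=\eta*(\psi-u)$, the bound (5.2) gives
$$\|r_0\|^2\le C_1b^2\mathcal D.\tag{5.6}$$

By Cauchy–Schwarz, $|\hat a|^2(u+r_0)^2\le|a'|^2u^2+\kappa^{-1}r_0^2$. Thus
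$$\int(\eta*|\hat a|^2)\psi^2=\int|\hat a|^2(\eta*\psi^2)\le\|ua'\|^2+\tfrac12\mathcal D .$$
Combining this with (5.4) proves the proposition. ∎

## 6. A Hardy inequality that detects the surface term

Let $M=C_2/s$, where the universal constant $C_2\ge1$ is chosen below. Define
$$G(t)=\frac\nu{2t}(1-Mt)_+^2,\qquad g=1_{B_{2L}}G(v),\qquad\varphi=\eta*g,$$
$$I=\int g,\qquad S_j=\operatorname{Tr}(R_j\varphi P).$$

**Proposition 8.** *For large $\ell$ there is a function $U$ of the field with the following properties. In every dominated state,*
$$\mathbb E\int\|D\Psi\|^2dx\ge\langle U\rangle,\qquad\langle1_{\mathcal G^c}|U|\rangle\le1 .$$
*On $\mathcal G$,*
$$U\ge\frac\nu2I+\max_jS_j-C\Gamma\big(\sigma+\sqrt{\sigma/\ell}\big)(I+\ell^5).\tag{6.1}$$

*Proof.* Put
$$Z=\varphi\hat a,\qquad p_j=\frac{\exp(b^{-9}S_j)}{\sum_i\exp(b^{-9}S_i)},\qquad F=\sum_jp_jK_jZ\in\mathfrak h .$$
The weights $p_j$ select, in a differentiable way, the translate $K_j$ best suited to the field configuration.

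**Step 1: the Hardy inequality.** The vector $F$ is a bounded $C^1$ function of $a'\in C(\overline{B_{3L}})$, with bounded derivative. The derivative $D\hat a=\Theta'(a')\mathsf mP$ is a contraction from $\mathfrak h$ to $L^2$. With $\eta_y=\eta(\cdot-y)$,
$$DF=\sum_jp_jK_j\Big(\varphi+2\int_{B_{2L}}G'(v(y))\,|\eta_y\hat a\rangle\langle\eta_y\hat a|\,dy\Big)D\hat a+\sum_j|K_jZ\rangle\langle Dp_j| .\tag{6.2}$$
This operator on $\mathfrak h$ is trace class, and its trace norm is bounded independently of $a$.

Let $\partial_i$ and $F_i$ be the components of $D$ and $F$ along $h_i$. Expand $|\partial_i\Psi+F_i\Psi|^2\ge0$ and use Gaussian integration by parts:
$$\mathbb E\int|\partial_i\Psi|^2dx\ge\big\langle\partial_iF_i-s^{-1}a(h_i)F_i-F_i^2\big\rangle .$$
Summing over $i$ gives the first assertion, with
$$U=\operatorname{Tr}DF-\|F\|^2-s^{-1}\Big(\int\varphi\,a\cdot\hat a+\sum_jp_j\langle R_j^*a,Z\rangle\Big).\tag{6.3}$$
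The series $\sum_ia(h_i)F_i$ converges in mean square with respect to $\langle\cdot\rangle$. This follows from (3.2), because $1_{B_{3L}}K_j^*$ is Hilbert–Schmidt.

All the parameters are bounded by powers of $\ell$. So for large $\ell$,
$$|U|\le\ell^C\Big(1+\|a\|_{L^2(B_{3L})}+\sum_j\|R_j^*a\|\Big).$$
By (3.2), $\langle U^2\rangle\le\ell^{C}$. Lemma 6 and Cauchy–Schwarz give $\langle1_{\mathcal G^c}|U|\rangle\le1$.

**Step 2: the norm of $F$.** Put $I_1=\int gv$. Where $g>0$ we have $gv\le\frac\nu2(1-Mv)$. Jensen's inequality then gives
$$\int\varphi|\hat a|^2\le I_1,\qquad\|F\|^2\le\|Z\|^2\le\int g^2v\le\frac\nu2(I-MI_1),\qquad\|\varphi\|^2\le b^8I.\tag{6.4}$$

**Step 3: the main part of the divergence.** The eigenvalues of $\Theta'(a')$ are $(1-\kappa|\hat a|^2)^{1/2}$ and $(1-\kappa|\hat a|^2)^{3/2}$. Hence
$$\|\Theta'(a')-1\|\le\tfrac32\kappa|\hat a|^2\le\tfrac32\sqrt\kappa\,|\hat a| .$$
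The kernel of $\mathsf mP$ on the diagonal is $\nu_\delta/3$ times the identity matrix, where $\nu-C\delta^2\le\nu_\delta\le\nu$. Therefore
$$\operatorname{Tr}(P\varphi\,D\hat a)\ge(\nu-C\delta^2)I-C\kappa I_1.\tag{6.5}$$

By (6.4),
$$\|\varphi(D\hat a-P)\|_{\rm HS}\le C\sqrt\kappa\,\|Z\|+C\delta^{3/2}\|\varphi\|\le Cb\sqrt I .$$
The entropy of $(p_j)$ is at most $C\log\ell$, so $\sum_jp_jS_j\ge\max_jS_j-Cb^9\log\ell$. With (4.2) we obtain
$$\sum_jp_j\operatorname{Tr}(R_j\varphi\,D\hat a)\ge\max_jS_j-Cb^9\log\ell-C\Gamma\ell b\sqrt I.\tag{6.6}$$

**Step 4: the derivative of $g$.** We have $\|\eta_y\hat a\|^2\le Cb^{-3}v(y)$. We also have
$$t|G'(t)|=G(t)+\nu M(1-Mt)_+,\qquad(1-Mt)_+^2=\tfrac2\nu\,tG(t).$$
By Young's inequality, the trace of the integral term in (6.2) is bounded in absolute value by
$$Cb^{-3}\int_{B_{2L}}v|G'(v)|\le Cb^{-3}I+\frac\nu4MI_1+CMb^{-6}L^3.\tag{6.7}$$

**Step 5: the derivative of the weights.** By (4.2), $S_j=\int k_jg$ for a deterministic function $k_j$ with $|k_j|\le\Gamma/\ell$. Hence
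$$DS_j=2(D\hat a)^*\big[\hat a\;\eta*(1_{B_{2L}}k_jG'(v))\big].$$
Since $tG'(t)^2\le2\nu t^{-2}G(t)$ and $v\ge b^{-8}$, Jensen's inequality gives
$$\|DS_j\|^2\le\frac{4\Gamma^2}{\ell^2}\int_{B_{2L}}vG'(v)^2\le C\Gamma^2\ell^{-2}b^{16}I .$$
Moreover $\sum_j\|Dp_j\|\le2b^{-9}\max_j\|DS_j\|$. So the trace of the last sum in (6.2) is bounded in absolute value by
$$\|Z\|\sum_j\|Dp_j\|\le C\Gamma(\ell b)^{-1}I\le C\Gamma b^{-3}I.\tag{6.8}$$

**Step 6: the last term of (6.3).** On $\mathcal G$ we have $\kappa|a'|^2\le1$ in $B_{3L}$, for large $\ell$. Hence in $B_{3L}$
$$a\cdot\hat a\le3|\hat a|^2+|a''|^2\le3|\hat a|^2+sb^{-3}.$$
The last term subtracted in (6.3) is therefore at most
$$3s^{-1}I_1+b^{-3}I+2\Gamma\ell s^{-1/2}\sqrt I.\tag{6.9}$$

**Step 7: summation.** For large $\ell$ we have $b^2,\kappa\le1/s$. The total coefficient of $I_1$ from (6.4)–(6.9) is at least $\frac\nu4M-C/s$, where $C$ does not depend on $C_2$. Choose $C_2$ so that this is nonnegative. Then, on $\mathcal G$,
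$$U\ge\frac\nu2I+\max_jS_j-C\Gamma\big(b^{-3}I+\ell s^{-1/2}\sqrt I\big)-C\big(s^{-1}b^6+b^9\log\ell\big).$$
By (4.1),
$$b^{-3}\le\sigma,\qquad s^{-1}b^6+b^9\log\ell\le C\sigma\ell^5,\qquad\ell s^{-1/2}\sqrt I=\sqrt{\sigma/\ell}\,\sqrt{\ell^5I}.$$
This proves (6.1). ∎

## 7. Proof of the lower bounds

We first prove a stability statement for the limiting variational problem.

**Lemma 9.** *Let $0<\tau\le1$. Let $0\le\psi\in H^1$ have compact support and satisfy $1-\tau\le\|\psi\|^2\le1$. Let $v>0$ and $g\ge0$ be measurable, with $g=\frac\nu{2v}(1-\tau v)_+^2$ wherever $\psi>0$. Put*
$$\mathcal E=\|\nabla\psi\|^2+\int v\psi^2+\frac\nu2\int g .$$
*Then $\mathcal E\ge\gamma_0-C\tau$. Along any sequence of such data with $\tau\to0$ and $\mathcal E\to\gamma_0$,*
$$\inf_y\|g-\phi_*(\cdot-y)\|_1\to0 .$$

*Proof.* Put $\theta=\nu\tau/2$, $f=\sqrt{\psi^2+\theta^2}-\theta$ and $d=v\psi^2+\frac\nu2g-\nu f$. Where $\psi>0$, direct calculation gives
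$$d=v\Big(f+\theta-\frac\nu{2v}\Big)^2\ \text{ if }\tau v\le1,\qquad d\ge f^2/\tau\ \text{ if }\tau v>1.\tag{7.1}$$
Thus $d\ge0$ everywhere. Since $|\nabla f|\le|\nabla\psi|$ and $\psi^2=f^2+2\theta f$,
$$\mathcal E\ge\mathcal F(f)+\int d,\qquad1\ge\|f\|^2\ge1-\tau-\tau\mathcal E .$$
Scaling gives $\mathcal F(f)\ge\gamma_0\|f\|^{10/7}\ge\gamma_0\|f\|^2$. The first claim follows.

For the second claim it suffices to show that every such sequence has a subsequence along which the conclusion holds. We have $\mathcal F(f)\to\gamma_0$, $\|f\|\to1$ and $\int d\to0$.

Since $\|f\|_2\le\|f\|_1^{1/4}\|f\|_3^{3/4}$, the $L^3$ norms stay away from zero. By Lions' vanishing lemma, after translations a subsequence converges weakly in $H^1$ and almost everywhere to some $f_\infty\ne0$. Put $n=\|f_\infty\|^2$. The Brezis–Lieb lemma gives
$$\gamma_0\ge\mathcal F(f_\infty)+\gamma_0(1-n)^{5/7}\ge\gamma_0\big(n^{5/7}+(1-n)^{5/7}\big).$$
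Hence $n=1$ and $f_\infty$ is a minimizer. After a further translation, $f_\infty=\phi_*$.

Pass to a subsequence with $d\to0$ almost everywhere. By (7.1), $v\to\nu/(2\phi_*)$ and $g\to\phi_*$ almost everywhere on $\{\phi_*>0\}$. Fatou's lemma and weak lower semicontinuity give
$$\liminf\Big(\|\nabla\psi\|^2+\int v\psi^2\Big)\ge\|\nabla\phi_*\|^2+\frac\nu2\|\phi_*\|_1 .$$
Therefore $\limsup\int g\le\int\phi_*$. Dominated convergence gives $\int(\phi_*-g)_+\to0$. Together these show that $g\to\phi_*$ in $L^1$. ∎

### Reduction to a pointwise bound

Put $X(a)=\ell^2\lambda(a)+\ell^{-5}U(a)$. By (3.1) and Proposition 8, every dominated state satisfies
$$\ell^2\mathsf H_m[\Psi]\ge\langle1_{\mathcal G}X\rangle-\ell^{-5}.$$
Since $\ell^2L^{-2}=\ell^{-6/5}$, Lemmas 5 and 6 give the following implication for $s\le\alpha$ and any number $x_0\le\gamma_0+1$:
$$X\ge x_0\text{ on }\mathcal G\quad\Longrightarrow\quad e_0\ge x_0-C\ell^{-6/5}.\tag{7.2}$$

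Let $\ell$ be large and $\sigma\le\sigma_0$, where $\sigma_0>0$ is small depending on $\Gamma$. Take $a\in\mathcal G$. We may assume $X(a)\le\gamma_0+1$. By (4.2), $|S_j|\le\Gamma I/\ell$, so (6.1) implies
$$\ell^2\lambda(a)+\ell^{-5}I\le C .$$

With $\psi$ from Proposition 7, apply Lemma 9 to
$$\ell^{3/2}\psi(\ell\,\cdot),\qquad\ell^2v(\ell\,\cdot),\qquad\tilde g=\ell^{-2}g(\ell\,\cdot),\qquad\tau=M\ell^{-2}=C_2\sigma .$$
The normalization hypothesis holds because $Cb^2\lambda(a)\le C\ell^{-6/5}\le\tau$. Propositions 7 and 8 and Lemma 9 yield
$$X\ge\mathcal E+\ell^{-5}\max_jS_j-C\Gamma\big(\sigma+\sqrt{\sigma/\ell}\big),\qquad\mathcal E\ge\gamma_0-C\sigma.\tag{7.3}$$
In particular,
$$X\ge\gamma_0-C\Gamma(\sigma+\ell^{-1})\quad\text{on }\mathcal G.\tag{7.4}$$

### The lower bound in Theorem 1(b)

Take $s=T/\ell$, where the constant $T\ge1$ is fixed below. Then $\sigma=1/(T\ell)$. This choice is admissible when $\alpha\ell\ge T$ and $\ell\ge T^{10}$.

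Consider $a\in\mathcal G$ with $X(a)\le\gamma_0+\gamma_1/\ell$; the other configurations already satisfy the bound we need. By (7.3), $\mathcal E\le\gamma_0+C\Gamma/\ell$. Lemma 9 therefore gives a point $y$ with
$$\|\tilde g-\phi_*(\cdot-y)\|_1=o(1)\qquad(\ell\to\infty),$$
uniformly in such $a$.

The supports of these two functions must meet, so $|\ell y|\le3L$. Let $j\in\mathbb Z^3\cap B_{4L}$ be a lattice point nearest to $\ell y$. Since $b/\ell\to0$,
$$\big\|\varphi-\ell^2\phi_*(\tfrac{\cdot-j}\ell)\big\|_1=o(\ell^5).$$
By (4.2), $S_j\ge(\gamma_1-2\varepsilon)\ell^4$ for large $\ell$. Inserting this into (7.3), we get on all of $\mathcal G$
$$X\ge\gamma_0+\frac{\gamma_1-2\varepsilon-C\Gamma T^{-1/2}}{\ell}.$$
Choose $T$ with $C\Gamma T^{-1/2}\le\varepsilon$. Then (7.2) gives $e_0\ge\gamma_0+(\gamma_1-4\varepsilon)/\ell$ whenever $\ell$ and $\alpha\ell$ are large enough. Since $\varepsilon$ was arbitrary, (b) follows. ∎

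### The lower bound in Theorem 1(a)

Since $\gamma_1>0$, part (b) provides a universal $T_0$ such that $e_0\ge\gamma_0$ when $\ell\ge T_0$ and $\alpha\ell\ge T_0$.

Suppose instead that $\alpha\ell<T_0$. Fix $\varepsilon=1$, so that $\Gamma$ and $\sigma_0$ are universal, and take $s=\alpha$. For large $\ell$ we have $s\le\ell^{-9/10}$. Also
$$\sigma=\frac1{\alpha\ell^2}>\frac1{T_0\ell}.$$
If $\sigma\le\sigma_0$, then (7.2) and (7.4) give $e_0\ge\gamma_0-C\sigma$. If $\sigma>\sigma_0$, the same bound follows from $e_0\ge0$ after enlarging $C$. ∎

### Proof of Corollary 2

After the dilation of Section 3, the $N$-particle Hamiltonian multiplied by $2\Lambda^{-2}$ becomes
$$\sum_{i=1}^N\Big[(-i\nabla_i-a(x_i))^2+\frac2{N\Lambda}d\Gamma(|k|)\Big].$$
Each summand is $\mathsf H_{|k|}$ with $\Lambda$ replaced by $N\Lambda$. Bound each summand from below, and use states $\phi^{\otimes N}\otimes\Phi$ for the upper bound. This gives
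$$N^{-1}E_0(\alpha,N\Lambda)\le E^{(N)}\le N^{-1}E_{\rm LL}(\alpha,N\Lambda).$$
Theorem 1(b) completes the proof. ∎

## References

[BH] V. Bach, A. Hach, *On the ultraviolet limit of the Pauli–Fierz Hamiltonian in the Lieb–Loss model*, Ann. Henri Poincaré 23 (2022); arXiv:2004.06494.

[BDS] E. Bouin, J. Dolbeault, C. Schmeiser, *A variational proof of Nash's inequality*, arXiv:1811.12770.

[CL] E. A. Carlen, M. Loss, *Sharp constant in Nash's inequality*, Int. Math. Res. Notices 1993, 213–215.

[F] S. Futakuchi, *The sharp leading asymptotics of the self-energy of the spinless Pauli–Fierz model*, arXiv:2610.34122 (2026).

[H1] F. Hiroshima, *Functional integral representation of a model in quantum electrodynamics*, Rev. Math. Phys. 9 (1997), 489–530.

[H2] F. Hiroshima, *Functional integral approach to semi-relativistic Pauli–Fierz models*, arXiv:1304.4735.

[K] M. Kac, *Toeplitz matrices, translation kernels and a related problem in probability theory*, Duke Math. J. 21 (1954), 501–509.

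[LL] E. H. Lieb, M. Loss, *Self-energy of electrons in non-perturbative QED*, arXiv:math-ph/9908020.

[LV] P.-L. Lions, C. Villani, *Régularité optimale de racines carrées*, C. R. Acad. Sci. Paris Sér. I 321 (1995), 1537–1541.

[M] O. Matte, *Feynman–Kac formulas for Dirichlet–Pauli–Fierz operators with singular coefficients*, arXiv:1906.07616.

[S] A. V. Sobolev, *On the Szegő formulas for truncated Wiener–Hopf operators*, arXiv:1801.02520.

[W] H. Widom, *A theorem on translation kernels in $n$ dimensions*, Trans. Amer. Math. Soc. 94 (1960), 170–180.
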